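\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,thm-restate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sphere}{\mathbb{S}^3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ms}{MS}
\DeclareMathOperator{\is}{IS}

\begin{document}
\title{A short proof of the connected sum formula for Kakimizu complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Banks's theorem that $|\ms(L_1\# L_2)|$ is homeomorphic to $|\ms(L_1)|\times|\ms(L_2)|\times\R$ for links $L_1,L_2$ that are neither split nor fibred. The point is that Seifert surfaces lifted to the infinite cyclic cover behave exactly as a product under connected sum. Disconnected surfaces need no separate treatment, and the proof covers incompressible surfaces as well as taut ones.
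\end{abstract}

\section{Introduction}

The taut Seifert surfaces for an oriented link $L$ in $\Sphere$, taken up to isotopy, are the vertices of the Kakimizu complex $\ms(L)$. Its edges are described in Section \ref{defnsection}.

Eisner \cite{Eisner} found infinitely many such surfaces for a sum of two non-fibred knots, by spinning one half of a surface relative to the other. In the simplest case Kakimizu went on to identify the whole complex.

\begin{theorem}[\cite{Kak92} Theorem B]
If each of the non-fibred knots $L_1,L_2$ bounds only one incompressible Seifert surface up to isotopy, then $|\ms(L_1\#L_2)|$ is a line.
\end{theorem}

Our purpose is to give a simpler proof of the general formula. It is due to Banks \cite{Banks}, who records that Saad obtained it independently.

\begin{restatable}{theorem}{mainthm}\label{mainthm}
Suppose that neither of the links $L_1,L_2$ in $\Sphere$ is split or fibred. Then there is a homeomorphism
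\[|\ms(L_1\#L_2)|\to|\ms(L_1)|\times|\ms(L_2)|\times\R.\]
\end{restatable}

A fibred summand leaves the complex unchanged (\cite{Kak05} Proposition 2.4). We recover this in Remark \ref{fibredremark}.

Like Banks, we cut surfaces along the decomposing sphere. In \cite{Banks} a surface is then encoded by its two halves and a winding number. To define that number, a preferred representative is chosen for every vertex, compatibly with an ordering due to Przytycki and Schultens \cite{PS}. The edges are found by a case analysis of product regions, much of which concerns disconnected surfaces.

We work instead with the set $P(L)$ of isotopy classes of \emph{lifts} of taut Seifert surfaces to the infinite cyclic cover. Cutting gives a bijection $P(L_1\#L_2)\to P(L_1)\times P(L_2)$, and the relation that defines edges holds on the left exactly when it holds in both factors. A suitable set of step functions $\R\to P(L)$ is a copy of $|\ms(L)|\times\R$. Thus $|\ms(L)|\times\R$ is multiplicative, and Theorem \ref{mainthm} follows on dividing out by translation. No preferred representatives or case analysis are needed, and we use no result of \cite{Banks} or \cite{PS}. Beyond the loop theorem and elementary topology, we quote Stallings's criterion for a product (Theorem \ref{stallingsthm}) and one fact about isotopies of the torus (in Lemma \ref{flatlemma}).

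Several of the ideas have earlier sources. Comparing surfaces in the infinite cyclic cover is the method of \cite{Kak92} and \cite{PS}. Haettel (\cite{Haettel} Section 9.7) uses a cyclic order on each simplex of $\ms(L)$, of which Lemma \ref{chainlemma} is an unrolled form. A factor of $\R$ splits off in the same way for Bestvina's complex of a Garside group \cite{CMW}. Viewing points of a complex as step functions, so that products become transparent, is an idea of Besser, Grayson and Drinfeld (see \cite{Drinfeld}); it is also close to the picture of thickened surfaces with which Banks interprets her result (\cite{Banks} Section 9). The use of parallel levels in Lemma \ref{keylemma} is modelled on Hatcher \cite{Hatcher81}.

Sections \ref{defnsection}--\ref{stepsection} concern a single link. Sections \ref{positionsection} and \ref{mapsection} compare a connected sum with its summands, and Section \ref{proofsection} deduces Theorem \ref{mainthm}. Section \ref{incompressiblesection} treats incompressible surfaces.

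\section{The Kakimizu complex in terms of lifts}\label{defnsection}

We work smoothly and round corners without comment. Simplicial complexes carry the weak topology. Let $L$ be a non-split oriented link, so that its exterior $M$ is irreducible. Let $p\colon\tilde M\to M$ be the infinite cyclic cover defined by linking number with $L$, and let $\tau$ be the covering transformation given by a positive meridian.

\begin{definition}
By a \textit{Seifert surface} we mean a compact oriented surface $R$, properly embedded in $M$ and without closed components, that meets each torus of $\partial M$ in one curve, parallel to the corresponding oriented component of $L$. It is \textit{taut} if no Seifert surface for $L$ has larger Euler characteristic.
\end{definition}

A taut surface is incompressible, so by the loop theorem its components are $\pi_1$--injective.

Every component of a Seifert surface $R$ has its two sides joined by a meridian that meets $R$ once. Hence $M\setminus R$ is connected, even if $R$ is not, and $\tilde M$ is a stack of copies of $M$ cut along $R$.

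\begin{definition}[\cite{PS}; \cite{Banks} Section 2]
The \textit{Kakimizu complex} $\ms(L)$ is the flag complex on the isotopy classes of taut Seifert surfaces in which distinct classes are adjacent when, for some representatives $R$ and $S$, a lift of $M\setminus S$ meets exactly two lifts of $M\setminus R$.
\end{definition}

\begin{definition}
A \textit{lift} of $R$ is a surface $X=\overline V\cap\tau^{-1}\overline V$, where $V$ is a lift of $M\setminus R$. Write $V_X$ for $V$, the open region between $X$ and $\tau X$. Write $B_X=\bigcup_{n<0}\tau^n\overline{V_X}$ for the connected submanifold below $X$.

An \textit{isotopy} of lifts always means a lifted isotopy of Seifert surfaces. Let $P(L)$ be the set of isotopy classes of lifts of taut Seifert surfaces. For $x,y\in P(L)$, write $x\to y$ if there are representatives $X,Y$ with $Y\subset V_X$.
\end{definition}

The lifts of $R$ form a single $\tau$--orbit, so the vertices of $\ms(L)$ are the $\tau$--orbits $[x]$ in $P(L)$. The relation $\to$ is $\tau$--invariant.

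\begin{lemma}\label{arrowlemma}
We have $x\to x$ and $x\to\tau x$ for all $x$, and $x\to y$ implies $y\to\tau x$. The vertices $[x],[y]$ are equal or adjacent if and only if $x\to\tau^k y$ for some $k\in\Z$.
\end{lemma}
\begin{proof}
Pushing $X$ or $\tau X$ into $V_X$ gives the first two relations. Suppose $Y\subset V_X$. Each lift separates the two ends of $\tilde M$, so $X,Y,\tau X,\tau Y,\tau^2X$ are disjoint and occur in this order. Hence $\tau X\subset V_Y$, and $V_Y$ meets $V_X$ and $\tau V_X$ but no other translate of $V_X$. Thus $y\to\tau x$, and $[x],[y]$ are equal or adjacent.

Conversely, suppose $V_Y$ meets exactly two translates of $V_X$. As $V_Y$ is open and connected they are consecutive, and after translating $Y$ we have $V_Y\subset\overline{V_X}\cup\tau\overline{V_X}$. Then $Y=\overline{V_Y}\cap\tau^{-1}\overline{V_Y}\subset\overline{V_X}$. Push $Y$ into $V_X$ along collars of $X$ and $\tau X$. Since $p$ is injective on $V_X$, this projects to an isotopy in $M$.
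\end{proof}

\section{An ordering on the lifts}\label{orderingsection}

\begin{theorem}[\cite{Stallings}; see \cite{Hempel} Theorem 10.2]\label{stallingsthm}
Let $W$ be a compact, connected, orientable, irreducible $3$--manifold, and let $T\subset\partial W$ be a compact connected surface with non-empty boundary. If $\pi_1(T)\to\pi_1(W)$ is an isomorphism then $(W,T)\cong(T\times[0,1],T\times\{0\})$.
\end{theorem}

\begin{definition}
For $x,y\in P(L)$, write $x\leq y$ if there is a finite chain $x\to\cdots\to y$.
\end{definition}

\begin{proposition}\label{orderprop}
The relation $\leq$ is a partial order. If $L$ is not fibred then $\tau$ fixes no element of $P(L)$.
\end{proposition}
\begin{proof}
Fix a line in $\partial\tilde M$ covering a meridian, and use it to identify the fundamental groups of $\tilde M$ based at its points. For a lift $X$ of a taut surface, $B_X$ contains all sufficiently low points of this line. Based there, $\pi_1(B_X)$ is a subgroup $G(X)$ of $\pi_1(\tilde M)$, because $X$ is incompressible. An isotopy of $X$ extends to a compactly supported isotopy of $\tilde M$, so $G(X)$ depends only on the class of $X$.

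Let $Y$ be a lift of a taut surface with either $Y\subset V_X$ or $Y=\tau X$. Then $B_X\subset B_Y$, so $G(X)\subseteq G(Y)$. We claim that if equality holds then the compact region $W$ between $X$ and $Y$ is a product with ends $X$ and $Y$.

Cutting $B_Y$ along $X$ expresses $\pi_1(B_Y)$ as the fundamental group of a graph of groups with injective edge maps. Each component of $X$ gives an edge from $B_X$ to a component of $W$. Since the vertex group $\pi_1(B_X)$ is the whole group, the graph is a tree. So each component $W_0$ of $W$ contains exactly one component $X_0$ of $X$, and by the normal form for amalgamated products $\pi_1(X_0)\to\pi_1(W_0)$ is an isomorphism. Also $W_0$ is irreducible. Indeed, a sphere in its interior projects to the boundary of a ball in $M$, and this ball misses $p(X\cup Y)$, all of whose components reach $\partial M$. Theorem \ref{stallingsthm} gives $W_0\cong X_0\times[0,1]$. The annuli $W_0\cap\partial\tilde M$ form an outer collar of $X_0$ in $\partial W_0$, so we may take them to be $\partial X_0\times[0,1]$. Then $Y\cap W_0=X_0\times\{1\}$, proving the claim.

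If $Y\subset V_X$ then $p$ is injective on $W$, so the product structure is an isotopy of lifts from $X$ to $Y$. Therefore $G$ increases strictly along every arrow between distinct classes, and $\leq$ is antisymmetric. If $X$ is isotopic to $\tau X$ then the claim shows that $\overline{V_X}$ is a product, so $L$ is fibred.
\end{proof}

\section{Points of the complex as step functions}\label{stepsection}

In this section assume that $\tau$ fixes no element of $P(L)$. Then $x<\tau x$ for all $x$, so $\tau$ generates a free action. Choose any function $h\colon P(L)\to\Z$ with $h(\tau x)=h(x)+1$.

\begin{lemma}\label{chainlemma}
For a simplex $\sigma$ of $\ms(L)$, let $C_\sigma$ be the set of $x\in P(L)$ such that $[x]$ is a vertex of $\sigma$. Then $(C_\sigma,\leq)$ is isomorphic to $(\Z,\leq)$. For $x,y\in C_\sigma$ we have $x\to y$ if and only if $x\leq y\leq\tau x$.
\end{lemma}
\begin{proof}
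Let $x,y\in C_\sigma$. By Lemma \ref{arrowlemma}, $x\to\tau^ky\to\tau x$ for some $k$. If $k>0$ then $y\leq x$, if $k<0$ then $\tau x\leq y$, and if $k=0$ then $x\to y$. Hence $C_\sigma$ is totally ordered, and $x<y<\tau x$ forces $x\to y$. Together with Lemma \ref{arrowlemma}, this gives the second statement. We also see that the consecutive intervals $[\tau^nx,\tau^{n+1}x)$ cover $C_\sigma$. Each is finite, as it meets each orbit at most once.
\end{proof}

\begin{definition}
Let $F(L)$ be the set of right-continuous step functions $f\colon\R\to P(L)$, with finitely many steps in each bounded interval, such that
\[f(t+1)=\tau f(t)\quad\text{for all }t,\qquad f(s)\to f(t)\quad\text{whenever }s\leq t\leq s+1.\]
A number $r\in\R$ acts on $F(L)$ by the \textit{shift} $f\mapsto f(\,\cdot+r)$. Set
\[\mu(f)=\int_0^1[f(t)]\,dt\in|\ms(L)|,\qquad \eta(f)=\int_0^1h(f(t))\,dt\in\R.\]
\end{definition}

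The first integral is a convex combination of vertices. They are pairwise equal or adjacent, so they span a simplex of the flag complex $\ms(L)$.

\begin{proposition}\label{stepprop}
The map $(\mu,\eta)\colon F(L)\to|\ms(L)|\times\R$ is a bijection. Shifting by $r$ preserves $\mu$ and adds $r$ to $\eta$.
\end{proposition}
\begin{proof}
The second statement holds because $[f(t)]$ and $h(f(t))-t$ have period $1$. It therefore suffices to show that each fibre of $\mu$ is exactly one orbit of the shift.

Let $z$ be an interior point of a simplex $\sigma$, with barycentric coordinates $a_v>0$. If $\mu(f)=z$ then $f$ is non-decreasing with image $C_\sigma$, and $f^{-1}(x)$ is an interval of length $a_{[x]}$ for each $x\in C_\sigma$. By Lemma \ref{chainlemma} this determines $f$ up to a shift. Conversely, laying half-open intervals of these lengths end to end, in the order of $C_\sigma$, defines a step function $f$. Since $\sum a_v=1$ it satisfies $f(t+1)=\tau f(t)$. By Lemma \ref{chainlemma} it lies in $F(L)$, and $\mu(f)=z$.
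\end{proof}

\section{Positioning the surfaces}\label{positionsection}

The boundary curves of a Seifert surface have linking number $0$ with $L$, which determines their slopes. Identify each torus of $\partial M$ with $\mathbb{S}^1\times\R/\Z$ so that the circles $\mathbb{S}^1\times\{\theta\}$ have this slope and the circles $\{*\}\times\R/\Z$ are positive meridians.

\begin{definition}
A Seifert surface, or a lift of it, is \textit{flat} if each boundary curve of the surface has the form $\mathbb{S}^1\times\{\theta\}$.
\end{definition}

\begin{lemma}\label{flatlemma}
A Seifert surface, or a disjoint pair of them, can be made flat by an ambient isotopy. Isotopic flat lifts are isotopic through flat lifts.
\end{lemma}
\begin{proof}
Disjoint parallel curves on a torus can be straightened together, which gives the first statement. Now let $g_t$ be an ambient isotopy from a flat surface $R$ to a flat surface $S$. After following it by an isotopy preserving $S$, we may assume that $g_1$ is a translation on each boundary torus. The translations are a deformation retract of the identity component of the diffeomorphism group of a torus \cite{EE}. So the path $g_t|_{\partial M}$ deforms, with its ends fixed, to a path of translations. Extend this deformation over a collar of $\partial M$. This does not change the lift of $g_1$.
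\end{proof}

We will use the usual innermost disc argument in the following form.

\begin{remark}\label{surgeryremark}
Let $T$ be a properly embedded incompressible surface with no closed components in an irreducible $3$--manifold, and let $D$ be a disc in the interior of the manifold with $D\cap T=\partial D$. Then $\partial D$ bounds a disc $D'\subset T$, and $D\cup D'$ bounds a ball whose interior misses $T$. Hence surgering $T$ along $D$ and discarding the resulting sphere changes $T$ only by an isotopy fixing its boundary.
\end{remark}

From now on $L=L_1\#L_2$, where $L_1,L_2$ are non-split. The decomposing sphere meets $M$ in an annulus $A$, which cuts $M$ into the exteriors $M_1,M_2$ of $L_1,L_2$. The core of $A$ is a meridian, so $A$ is incompressible and $M$ is irreducible. Choose the boundary coordinates so that $A=J\times\R/\Z$ for an arc $J$, with the same second coordinate in $\partial M_1$ and $\partial M_2$. These induce the coordinates on $\partial M$. The cover $\tilde M$ is the union of $\tilde M_1$ and $\tilde M_2$ along the strip $J\times\R$.

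\begin{definition}
A Seifert surface $R$ for $L$, or a lift $X$ of it, is \textit{reduced} if $R$ is flat and meets $A$ transversely in a single arc. In that case $R_i=R\cap M_i$ is a Seifert surface for $L_i$, and $X_i=X\cap\tilde M_i$ is a lift of it, with
\begin{equation}\label{slabeq}
V_{X_i}=V_X\cap\tilde M_i.
\end{equation}
We call these the \textit{halves} of $R$ and of $X$.
\end{definition}

A flat lift in $\tilde M_i$ meets the strip in an arc $J\times\{a\}$; call $a$ its \textit{height}. Rotating the boundary torus through $d\in\R$ in the meridional direction, and tapering the rotation off in a collar, is an isotopy that adds $d$ to the height. Call this \textit{spinning by $d$}.

Flat lifts in $\tilde M_1$ and $\tilde M_2$ of equal height are the halves of a reduced lift. Conversely, if $X$ is reduced then the ends of its arc in $J\times\R$ lie on one lifted flat curve, so have the same second coordinate. An isotopy preserving $A$ and fixing $\partial M$ therefore straightens the arc and makes both halves flat.

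\begin{lemma}\label{reducelemma}
A taut Seifert surface for $L$, or a disjoint pair of them, can be made reduced by an ambient isotopy.
\end{lemma}
\begin{proof}
Make the surfaces flat and transverse to $A$. Each meets each curve of $\partial A$ once, so meets $A$ in one spanning arc together with circles. The circles miss the arc, so they bound discs in $A$. Remove them, innermost first, by applying Remark \ref{surgeryremark} to the union of the surfaces.
\end{proof}

\begin{lemma}\label{tautlemma}
A reduced surface is taut if and only if both its halves are.
\end{lemma}
\begin{proof}
We have $\chi(R)=\chi(R_1)+\chi(R_2)-1$. Any Seifert surfaces for $L_1$ and $L_2$ are, after flattening and spinning, the halves of a reduced surface. So $R$ maximises $\chi$ among reduced surfaces exactly when both halves are taut. By Lemma \ref{reducelemma} this maximum is also the maximum over all Seifert surfaces.
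\end{proof}

\section{Mapping the lifts and the arrows}\label{mapsection}

\begin{lemma}\label{keylemma}
If two reduced lifts of taut surfaces are isotopic, then so are their corresponding halves.
\end{lemma}
\begin{proof}
Take a product neighbourhood $A\times[-1,1]$ of $A=A\times\{0\}$ in which each annulus $A_s=A\times\{s\}$ is bounded by coordinate meridians. Sliding along this neighbourhood identifies the two sides of $A_s$ with $M_1$ and $M_2$, so Section \ref{positionsection} applies with $A_s$ in place of $A$.

Let $X$ be a lift of any flat taut surface $R$, and suppose $A_s$ is transverse to $R$. In a thin neighbourhood of $A_s$, surger $R$ along the discs bounded by the circles of $R\cap A_s$, innermost first, and discard the closed components. By Remark \ref{surgeryremark} the result $R^s$ is taut, and it is reduced with respect to $A_s$. Take the lift of $R^s$ with the same boundary as $X$. By Lemma \ref{tautlemma} its halves define an element
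\[c(X,s)\in P(L_1)\times P(L_2).\]

We first show that $c(X,s)$ does not depend on $s$. Let $s<u$ be two transverse levels. The surgeries at these levels have disjoint supports, so performing both, in either order, gives one surface $R'=(R^s)^u=(R^u)^s$. Let $X'$ be its lift with the same boundary as $X$. The passage from $R^s$ to $R'$ takes place in the interior of one side of $A_s$. That side is irreducible and the half of $R^s$ in it is taut, so by Remark \ref{surgeryremark} this half changes only by an isotopy fixing its boundary. Thus $c(X,s)=c(X',s)$, and likewise $c(X,u)=c(X',u)$.

The part of $R'$ in the solid torus $A\times[s,u]$ has one boundary curve and no closed components. It is cut from the incompressible surface $R'$ along arcs, so its fundamental group injects into that of the solid torus. It is therefore a disc. Straighten the arcs $R'\cap A_s$ and $R'\cap A_u$. The disc then has the same boundary as a rectangle $J\times\{\theta\}\times[s,u]$, and so is isotopic to it in the solid torus, relative to its boundary. After this isotopy, sliding from $A_s$ to $A_u$ carries one pair of halves to the other. Hence $c(X',s)=c(X',u)$, and we may write $c(X)$ for the common value of the $c(X,s)$.

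Now join the two given lifts by an isotopy $X^t$ of flat lifts, using Lemma \ref{flatlemma}. For each $t_0$, Sard's theorem provides an annulus $A_s$ transverse to $p(X^{t_0})$. It stays transverse for $t$ near $t_0$. For these $t$ the surfaces differ by an ambient isotopy preserving $A_s$, which carries the surgeries with it. So $c(X^t)$ is locally constant, and hence constant. For a reduced lift $X$, the element $c(X)=c(X,0)$ is the pair of classes of its halves.
\end{proof}

\begin{proposition}\label{productprop}
Taking the halves of a reduced representative defines a bijection
\[P(L)\to P(L_1)\times P(L_2),\qquad x\mapsto(x_1,x_2),\]
under which $\tau$ acts diagonally. Moreover, $x\to y$ if and only if $x_1\to y_1$ and $x_2\to y_2$.
\end{proposition}
\begin{proof}
The map is well-defined by Lemmas \ref{reducelemma}, \ref{tautlemma} and \ref{keylemma}, and it commutes with $\tau$. It is surjective because any $x_1,x_2$ have flat representatives of height $0$, whose union is taut by Lemma \ref{tautlemma}.

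For injectivity, let $X,Y$ be reduced lifts with isotopic halves, which we may assume are flat. Choose isotopies $X_i^t$ from $X_i$ to $Y_i$ through flat lifts, with heights $a_i(t)$. Spin $X_2^t$ by $a_1(t)-a_2(t)$, which vanishes at both ends of the isotopy. The heights now agree at all times, so the union is an isotopy from $X$ to $Y$.

Suppose $x\to y$, and choose representatives with $Y\subset V_X$. Their projections are disjoint, so by Lemma \ref{reducelemma} we may assume both are reduced. Then $Y_i\subset V_{X_i}$ by \eqref{slabeq}.

Conversely, suppose $Y_i\subset V_{X_i}$ for $i=1,2$. Make both pairs flat. The height of $Y_i$ exceeds that of $X_i$ by a number in $(0,1)$, so after an ambient isotopy of $M_i$ supported in a collar, $X_i$ has height $0$ and $Y_i$ has height $\frac12$. Then $Y_1\cup Y_2\subset V_{X_1\cup X_2}$, again by \eqref{slabeq}.
\end{proof}

\section{Completing the proof}\label{proofsection}

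\mainthm*
\begin{proof}
Identify $P(L)$ with $P(L_1)\times P(L_2)$ by Proposition \ref{productprop}. By Proposition \ref{orderprop}, $\tau$ has no fixed point in $P(L_1)$ or $P(L_2)$, and hence none in $P(L)$. So Section \ref{stepsection} applies to all three links. Let $h_i$ be the function chosen there for $L_i$.

Proposition \ref{productprop} gives $F(L)=F(L_1)\times F(L_2)$, with the shift acting diagonally. By Proposition \ref{stepprop}, the set of orbits on the left is $|\ms(L)|$, and the set of orbits on the right is $|\ms(L_1)|\times|\ms(L_2)|\times(\R^2/\R)$, where $\R$ is the diagonal. We obtain a bijection
\begin{align*}
\Phi\colon|\ms(L)|&\to|\ms(L_1)|\times|\ms(L_2)|\times\R,\\
\mu(f_1,f_2)&\mapsto\big(\mu(f_1),\,\mu(f_2),\,\eta(f_1)-\eta(f_2)\big).
\end{align*}
Since $\mu$ and $\eta$ are integrals over $[0,1]$, on each simplex $\Phi$ is the affine extension of the map on vertices
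\[[(x_1,x_2)]\mapsto\big([x_1],\,[x_2],\,h_1(x_1)-h_2(x_2)\big).\]
In particular $\Phi$ is continuous.

It remains to check that $\Phi^{-1}$ is continuous. A link exterior contains only countably many isotopy classes of compact surfaces, and a product of two countable CW complexes has the weak topology with respect to the product cells (\cite{HatcherAT} Theorem A.6). So it is enough to show that each closed cell $Q=\sigma_1\times\sigma_2\times[n,n+1]$ has compact preimage.

By Lemma \ref{chainlemma}, $C_{\sigma_i}$ contains only finitely many arrows $x\to y$ up to the action of $\tau$. Let $b$ bound $|h_i(x)-h_i(y)|$ over all these arrows, for $i=1,2$. Consider a simplex of $\ms(L)$ whose interior meets $\Phi^{-1}(Q)$. Its vertices map to triples consisting of a vertex of $\sigma_1$, a vertex of $\sigma_2$ and an integer. These integers differ by at most $2b$, so they lie in $[n-2b,n+1+2b]$. As $\Phi$ is injective, there are only finitely many such simplices. The closed set $\Phi^{-1}(Q)$ is therefore compact.
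\end{proof}

\begin{remark}\label{fibredremark}
Proposition \ref{productprop} allows the summands to be fibred. If $L_1$ is fibred then the fibre is its only taut Seifert surface, and the fibration isotopes each lift $X$ to $\tau X$. Thus $P(L_1)$ is a point, and Lemma \ref{arrowlemma} gives Kakimizu's isomorphism $\ms(L_1\#L_2)\cong\ms(L_2)$.
\end{remark}

\section{The incompressible case}\label{incompressiblesection}

Allowing all incompressible Seifert surfaces in the definition of $\ms(L)$ gives the complex $\is(L)$ (see \cite{Kak92}, \cite{PS}). We have used tautness only through incompressibility and through Lemma \ref{tautlemma}, which has the following counterpart.

\begin{lemma}
A reduced surface is incompressible if and only if both its halves are.
\end{lemma}
\begin{proof}
A Seifert surface is incompressible exactly when each component of a lift is $\pi_1$--injective. The strip $J\times\R$ is contractible, so $\pi_1(\tilde M)=\pi_1(\tilde M_1)*\pi_1(\tilde M_2)$. A component that misses the strip lies in one $\tilde M_i$, and is $\pi_1$--injective there if and only if it is so in $\tilde M$. The remaining component $T$ is the union along an arc of connected surfaces $T_i\subset\tilde M_i$. The map $\pi_1(T)\to\pi_1(\tilde M)$ is the free product of the maps $\pi_1(T_i)\to\pi_1(\tilde M_i)$, so it is injective if and only if they both are.
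\end{proof}

The same proof therefore also gives the second theorem of \cite{Banks}.

\begin{theorem}
Suppose that neither of the links $L_1,L_2$ in $\Sphere$ is split or fibred. Then there is a homeomorphism
\[|\is(L_1\#L_2)|\to|\is(L_1)|\times|\is(L_2)|\times\R.\]
\end{theorem}

\end{document}
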